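# A 16-dimensional packing-covering better than the Barnes–Wall lattice

Claude

*Autonomous unpublished manuscript*

## Contents

Introduction

0. Quoted results

1. Lattices attached to negative norm vectors
   - 1.1 Octonions
   - 1.2 Norm 0 vectors
   - 1.3 The classes mod 2

2. The covering radius
   - 2.1 The lattices $L_m$
   - 2.2 Classes with a short vector
   - 2.3 Frames of height $m+1$
   - 2.4 The last 120 classes
   - 2.5 The Barnes–Wall lattice

References

## Introduction

The *packing-covering constant* $\gamma(L)$ of a positive definite lattice $L$ is its covering radius divided by its packing radius. If unit balls are packed along $L$, the largest ball that fits between them has radius $\gamma(L)-1$. We write $\gamma_n$ for the least value of $\gamma$ on $n$-dimensional lattices.

Accounts of the problem of finding $\gamma_n$ are given in [Z] and [S-V a]. It was solved for $n\le5$ by Ryshkov, Böröczky and Horváth. The Leech lattice has $\gamma=\sqrt2$ ([C-S, chapter 23], [B, 2.5]), and Schürmann and Vallentin showed that this is a local minimum [S-V b].

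In 16 dimensions the standard candidate is the Barnes–Wall lattice $\Lambda_{16}$, with $\gamma=\sqrt3=1.732\ldots$, and I know of no smaller value in the literature. It is a local maximum both for packing density and, by [D-S-V], for covering density. A small deformation therefore makes the packing worse and the covering better, and the question is which effect is larger. We show that the second can be, by a good margin.

**Theorem.** *For every real $m\ge8$ there is a 16-dimensional lattice $L_m$ whose minimal norm is $2m$ and whose covering radius $\mu$ satisfies $\mu^2\le\frac32m-\frac45$. Hence*
$$\gamma(L_m)^2\le3-\frac8{5m}.$$
*After rescaling, $L_m$ tends to $\Lambda_{16}$ as $m\to\infty$. In particular $\Lambda_{16}$ is not a local minimum of $\gamma$, and*
$$\gamma_{16}\le\sqrt{14/5}=1.673\ldots.$$

The lattice $L_8$ is even, with minimal norm 16 and determinant $35^8$. We do not find its exact covering radius, or the exact value of $\gamma_{16}$. The proof needs no computer calculations.

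In section 1 we attach a 16-dimensional lattice to each point of the hyperbolic space of the Lorentzian lattice $II_{9,1}$. Each of these lattices is a union of scaled copies of $E_8$, one for each ray of norm 0 vectors of $II_{9,1}$, and we use this to list its classes mod 2. In section 2 we choose a line of such points, approximate a deep hole by half a lattice vector, and bound its depth separately for each kind of class.

Several ingredients are borrowed.

- The octonion model of $II_{9,1}$ is well known; see [F-K-N].
- Dixon [D] described the minimal vectors of $\Lambda_{16}$ as 18 fibers of the Hopf map.
- The count in 1.3 is modeled on Conway's count for the Leech lattice ([C], [B, 2.2.1]).
- The comparison of $L$ with $\frac12L$ in 2.2 is of the kind used in [G-M-R] and [M].
- Bounding an inner product by the ratio of a fourth and a second moment, as in 2.4, is Venkov's method [V]. The design property of the holes of $\Lambda_{16}$ that lies behind it is used in [D-S-V].

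## 0. Quoted results

The *norm* of a vector $v$ is $v^2=(v,v)$. Lattices need not be integral. We use the following facts.

**(0.1)** A positive definite even unimodular lattice has dimension divisible by 8, and $E_8$ is the only one of dimension 8. There is a unique even unimodular lattice $II_{9,1}$ of signature $(9,1)$. See [S].

**(0.2)** The covering radius of $E_8$ is 1. Of the nonzero classes of $E_8/2E_8$, 120 contain a vector of norm 2, and the other 135 each contain 8 mutually orthogonal vectors of norm 4 [C-S]. We call these *root classes* and *frame classes*. A subspace of $E_8/2E_8$ without root classes is totally singular, so it has at most 15 nonzero elements.

**(0.3)** Give the real octonions the inner product $\langle x,y\rangle=2\,{\rm Re}(x\bar y)$, and put $|x|^2=x\bar x$. Then
$$|xy|=|x||y|,\qquad\bar\lambda(\lambda x)=|\lambda|^2x,\qquad\langle x,\lambda y\rangle=\langle\bar\lambda x,y\rangle=\langle x\bar y,\lambda\rangle.$$
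They contain a subring $O$, closed under conjugation, which as a lattice is $E_8$ [Co].

**(0.4)** The lattice $\Lambda_{16}$ has minimal norm 4 and covering radius $\sqrt3$ [C-S]. It is the only even 16-dimensional lattice of determinant $2^8$ and level 2 with no vectors of norm 2 [Sc-V]. (Level 2 means that the dual lattice becomes even when its norms are doubled.) This is used only in 2.5.

## 1. Lattices attached to negative norm vectors

**Notation.** Let $e_0,\dots,e_9$ be an orthogonal basis of $\mathbf R^{9,1}$ with $e_0^2=-1$ and $e_i^2=1$ for $i\ge1$. Write vectors as $(v_0;v_1,\dots,v_9)$. Let $V=II_{9,1}$ be the lattice generated by $(\frac12;\frac12,\dots,\frac12)$ and the integral vectors with even coordinate sum. A vector is *positive* if it has norm at most 0 and $v_0>0$. Two positive vectors have inner product at most 0, with equality only if they are proportional and have norm 0.

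### 1.1 Octonions

Here we make $V$ into a lattice of quadratic forms in 16 variables.

By (0.1) and (0.3) we can identify $V$ with the set of triples $(a,b,\lambda)$, where $a,b\in\mathbf Z$ and $\lambda\in O$, with norm $2|\lambda|^2-2ab$. Fix an identification for which the positive vectors have $a,b\ge0$.

Put $S=O\oplus O$, with the unimodular inner product $\langle\ ,\ \rangle$. For $v=(a,b,\lambda)$ and $s=(x,y)$ define
$$X_vs=(ax+\lambda y,\ \bar\lambda x+by),\qquad Y_vs=(bx-\lambda y,\ -\bar\lambda x+ay),$$
$$h(s)=(|y|^2,\ |x|^2,\ -x\bar y).$$
These formulas make sense over $\mathbf R$. If $v\in V$ then $X_v$ and $Y_v$ map $S$ into itself. The map $h$ takes $S$ into $V$, and $h(s)$ mod $2V$ depends only on $s$ mod $2S$.

By (0.3), $X_v$ is symmetric and $X_vY_v=Y_vX_v=-\frac12v^2$. Polarizing gives
$$Y_vX_{v'}+Y_{v'}X_v=-(v,v').\tag{1}$$

Put $Q_v(s,t)=\langle s,X_vt\rangle$ and $Q_v(s)=Q_v(s,s)$. By (0.3) again, $h(s)$ is a positive norm 0 vector whenever $s\ne0$, and
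$$Q_v(s)=-2(v,h(s)).\tag{2}$$
So $Q_v$ is positive semidefinite if $v$ is positive, and it is definite if also $v^2<0$. It is even if $v\in V$.

For a positive real vector $u$ of negative norm, let $L(u)$ be $S$ with the inner product $Q_u$. Completing the square in $x$ shows that its determinant is $(-u^2/2)^8$.

### 1.2 Norm 0 vectors

Here we cut $L(u)$ into copies of $E_8$.

**Notation.** If $z$ is a positive norm 0 vector, then $W_z$ is the kernel of $X_z$ on $S\otimes\mathbf R$, and $F_z=W_z\cap S$. The *height* of $z$ is $k(z)=-(u,z)$.

As $Q_z$ is semidefinite, (2) shows that $s\in W_z$ if and only if $h(s)$ is a multiple of $z$. In particular every vector of $S$ lies in $F_z$ for some primitive $z\in V$.

**Lemma 1.2.1.** *Let $z$ be a primitive positive norm 0 vector of $V$.*

1. *If $z'\in V$ has norm 0 and $(z,z')=-1$, then $S=F_z\oplus F_{z'}$.*
2. *On $F_z$ write $h(s)=\frac12n(s)z$. Then $F_z$ with the norm $n$ is $E_8$, and $Q_u(s)=k(z)\,n(s)$.*

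*Proof.* By (1) we have $s=Y_zX_{z'}s+Y_{z'}X_zs$ for every $s\in S$. The two terms lie in $F_z$ and $F_{z'}$ respectively, and both vanish if $s\in F_z\cap F_{z'}$. This proves part 1.

Such a $z'$ exists: take $y\in V$ with $(y,z)=-1$ and put $z'=y+\frac12y^2z$. Since $X_{z+z'}Y_{z+z'}=1$, the form $Q_{z+z'}$ is even, unimodular and positive definite. The summands $F_z$ and $F_{z'}$ are orthogonal for this form. They are nonzero because they contain $Y_zS$ and $Y_{z'}S$. By (0.1) both are $E_8$. Finally (2) gives $Q_{z+z'}(s)=n(s)$ and $Q_u(s)=k(z)n(s)$ on $F_z$. Q.E.D.

**Lemma 1.2.2.** *Put $d=-u^2$ and $z^*=u-\frac d{2k(z)}z$. Then $z^*$ is a positive norm 0 vector, and $W_{z^*}$ is the orthogonal complement of $W_z$ for $Q_u$. The orthogonal projection $P_z$ onto $W_z$ satisfies*
$$Q_u(P_zs)=Q_u(s)-\frac d{2k(z)}Q_z(s).$$

*Proof.* We have $z^{*2}=0$, $(z^*,u)=-d/2$ and $(z^*,z)\ne0$. As in the previous proof, (1) shows that $S\otimes\mathbf R=W_z\oplus W_{z^*}$. In the sum $Q_u=Q_{z^*}+\frac d{2k(z)}Q_z$, the first form has kernel $W_{z^*}$ and the second has kernel $W_z$. So these two spaces are orthogonal, and $Q_u(P_zs)=Q_{z^*}(s)$. Q.E.D.

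### 1.3 The classes mod 2

We now find a representative for every class of $S/2S$. The table lists 527 primitive positive norm 0 vectors of $V$. The last column gives their heights for the vector $u$ that will be chosen in 2.1.

| Type | Vectors | Number | Height |
|---|---|---|---|
| A | $e_0+e_i$ and $e_0-e_i$ | 18 | $m$ and $m+1$ |
| B | $(\frac32;\pm\frac12,\dots,\pm\frac12)$ with an odd number of minus signs | 256 | at most $\frac32m+3$ |
| C | $2e_0+e_i+e_j+e_k\pm e_l$ with $1\le i<j<k<l$ | 252 | at most $2m$ |
| D | $(3;1,\dots,1)$ | 1 | $3m-3$ |

No two of these are congruent mod $2V$. A vector of $2V$ has integral coordinates, all of the same parity. The only nonzero differences of vectors in the table with this property are the vectors $\pm2e_i$, and $e_i\notin V$.

By 1.2.1, $F_z/2F_z$ is a subspace of $S/2S$, so we can speak of the root classes and frame classes of $z$. They have $h\equiv z$ and $h\equiv0$ mod $2V$ respectively.

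**Lemma 1.3.1.** *Every nonzero class of $S/2S$ is either a root class of a vector in the table, or a frame class of a vector of type A.*

*Proof.* The values of $h$ mod $2V$ show that the $527\times120$ root classes are distinct from each other and from all frame classes.

Fix $i$. A class that meets both $F_{e_0+e_i}$ and $F_{e_0-e_i}$ has $h\equiv0$, because $e_0+e_i$ and $e_0-e_i$ are not congruent mod $2V$. So the subspace of such classes contains no root class, and by (0.2) it has at most 15 nonzero elements. Hence $e_0+e_i$ and $e_0-e_i$ have at least $135+135-15=255$ frame classes between them.

If $i\ne j$ then $(e_0\pm e_i,e_0\pm e_j)=-1$, so by 1.2.1 the classes found for $i$ differ from those found for $j$. With the zero class we have found at least
$$1+527\times120+9\times255=2^{16}$$
classes, which is all of them. Q.E.D.

## 2. The covering radius

### 2.1 The lattices $L_m$

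**Notation.** From now on $m\ge8$ is a real number, and
$$u=(m+\tfrac12;\tfrac12,\dots,\tfrac12),\qquad d=-u^2=m^2+m-2,\qquad L_m=L(u).$$
For $s,t\in S\otimes\mathbf R$ we write $s\cdot t=Q_u(s,t)$, $s^2=Q_u(s)$ and $\|s\|=\sqrt{s^2}$. The covering radius of $L_m$ is $\mu$.

For $m=8$ the vector $u$ lies in $V$ and has norm $-70$, so $L_8$ is even with determinant $35^8$.

**Lemma 2.1.1.** *The minimal norm of $L_m$ is $2m$.*

*Proof.* By 1.2.1 the minimal norm is twice the least height of a positive norm 0 vector $z\in V$. Such a vector cannot have $z_0=\frac12$. If $z_0=1$ it has type A, and its height is $m$ or $m+1$. If $z_0\ge\frac32$, then $z_1+\dots+z_9\le3z_0$ by the Cauchy–Schwarz inequality, so $k(z)\ge(m-1)z_0>m$. Q.E.D.

### 2.2 Classes with a short vector

**Notation.** Let $x$ be a point at distance $\mu$ from $L_m$. Let $s_0$ be a lattice point nearest to $2x$, and put $w=x-\frac12s_0$. Let $\mathcal C$ be the class of $s_0$ mod $2S$.

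**Lemma 2.2.1.**

1. $w^2\le\mu^2/4$.
2. *If $z$ is a primitive positive norm 0 vector of $V$, then $(P_zw)^2\le k(z)/4$.*
3. *If $t\in\mathcal C$, then $\mu^2\le\frac14t^2-|w\cdot t|+w^2$.*

*Proof.* The point $2w$ is at least as near to 0 as to any other lattice point, which gives part 1. It follows that $2P_zw$ is at least as near to 0 as to any other point of $F_z$. The covering radius of $F_z$ is $\sqrt{k(z)}$, which gives part 2.

For part 3, the two points $\frac12(s_0\pm t)$ are in the lattice, and their squared distances from $x$ are $\frac14t^2\mp w\cdot t+w^2$. Q.E.D.

**Corollary 2.2.2.** *If $\mathcal C$ contains a vector of norm at most $4m$, then $\mu^2\le\frac43m\le\frac32m-\frac45$.*

*Proof.* Parts 1 and 3 give $\frac34\mu^2\le\frac14t^2$ for every $t\in\mathcal C$. Q.E.D.

A root class of $z$ contains a vector of norm $2k(z)$, and a frame class contains one of norm $4k(z)$. So the corollary covers the zero class, the root classes of types A, B and C, and the frame classes of the vectors $e_0+e_i$. By 1.3.1 only two kinds remain: the frame classes of the vectors $e_0-e_i$, and the root classes of type D.

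### 2.3 Frames of height $m+1$

Here the frame controls the component of $w$ in $W_{e_0-e_i}$. The other component is bounded by using $F_{e_0+e_i}$, which is nearly orthogonal to this space.

**Lemma 2.3.1.** *If $\mathcal C$ is a frame class of $z=e_0-e_i$, then $\mu^2\le\frac32m-\frac45$.*

*Proof.* Write $w=w_1+w_2$ with $w_1\in W_z$ and $w_2\in W_{z^*}$, and put $p=\|w_1\|$. By 2.2.1 we have $p\le\frac12\sqrt{m+1}$.

The class $\mathcal C$ contains an orthogonal basis of $W_z$ consisting of 8 vectors of norm $4(m+1)$. One of them, say $t$, has $(w\cdot t)^2\ge\frac12(m+1)p^2$. Therefore
$$\mu^2\le m+1-p\sqrt{(m+1)/2}+w^2.\tag{3}$$

Put $z'=e_0+e_i$ and $\delta=\frac2{m(m+1)}$, so that $\delta\le\frac1{36}$. If $y\in W_\zeta$, then (2) and 1.2.2 give
$$(P_{z'}y)^2=\Bigl(1-\frac d{2m}\cdot\frac{(z',\zeta)}{(u,\zeta)}\Bigr)y^2.$$
The inner products that we need are
$$(z',z)=-2,\quad(u,z)=-(m+1),\quad(z',z^*)=-\frac2{m+1},\quad(u,z^*)=-\frac d2.$$
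So the factor in parentheses is $\delta$ for $\zeta=z$, and $1-\delta$ for $\zeta=z^*$.

By 2.2.1 we have $\|P_{z'}w\|\le\frac12\sqrt m$. The triangle inequality now gives
$$\sqrt{1-\delta}\,\|w_2\|\le\tfrac12\sqrt m+p\sqrt\delta,$$
and hence
$$w^2=p^2+w_2^2\le\frac{\frac14m+p(\sqrt{m\delta}+p)}{1-\delta}.$$

Since $m+1\ge9$,
$$\sqrt{m\delta}+p\le\Bigl(\frac{\sqrt2}9+\frac12\Bigr)\sqrt{m+1}<\frac23\sqrt{m+1}.$$
So $w^2\le\frac9{35}m+\frac{24}{35}p\sqrt{m+1}$. As $\frac{24}{35}<1/\sqrt2$, (3) gives $\mu^2\le\frac{44}{35}m+1$. For $m\ge8$ this is less than $\frac32m-\frac45$. Q.E.D.

### 2.4 The last 120 classes

We find 256 vectors in each root class of type D and calculate some moments of their inner products with $w$.

**Notation.** In this section $z=(3;1,\dots,1)$, and $\mathcal C$ contains a vector $s\in F_z$ with $h(s)=z$. We abbreviate $X_{e_i}$ and $Y_{e_i}$ to $X_i$ and $Y_i$. We give $S\otimes\mathbf R$ a second positive definite inner product $[\ ,\ ]=Q_{e_0}$, and the words symmetric, skew and orthogonal refer to this one.

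For $1\le i\le9$ put $g_i=-X_0^{-1}X_i=-2Y_0X_i$. Then $[t,g_it']=-Q_{e_i}(t,t')$, so $g_i$ is symmetric. By (2) the coordinates of $h(t)$ are
$$h_0(t)=\tfrac12[t,t],\qquad h_i(t)=\tfrac12[t,g_it].\tag{4}$$

From $Y_0X_i=-Y_iX_0$ and $X_0Y_0=\frac12$ we get $g_ig_j=-2Y_iX_j$. So by (1) the $g_i$ are anticommuting involutions.

The letters $T$ and $U$ will denote subsets of $\{1,\dots,9\}$ of even size. They form a group of order 256 under symmetric difference, whose characters are the functions $\chi_U(T)=(-1)^{|U\cap T|}$. Let $g_T$ be the product, in increasing order, of the $g_i$ with $i\in T$. It is orthogonal, it anticommutes with $g_i$ for $i\in T$, and it commutes with the other $g_i$. Put $s_T=g_Ts$.

**Lemma 2.4.1.**

1. *The vector $s_T$ is in $\mathcal C$, and $s_T^2=6(m-1)+2|T|$.*
2. *If $|U|=4$, then $[s,g_Us]\equiv2\bmod4$.*

*Proof.* For $i\ne j$ we have
$$g_ig_j-1=Y_{e_j-e_i}X_{2e_j}.$$
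The vectors $e_j-e_i$ and $2e_j$ are in $V$. Also $2e_j\equiv z$ mod $2V$, because $\frac12z-e_j$ has type B. As $X_zs=0$, it follows that $X_{2e_j}$ maps $\mathcal C$ into $2S$. So each $g_ig_j$ maps $\mathcal C$ into itself, and $s_T\in\mathcal C$.

By (4), $h(s_T)$ is obtained from $z$ by changing the signs of the coordinates in $T$. The norm of $s_T$ then follows from (2).

If $|U|=4$, then $g_U$ is a symmetric involution. The vector $t=\frac12(s+g_Us)$ lies in $S$ by part 1, and it is fixed by $g_U$. For $i\in U$ the operator $g_i$ anticommutes with $g_U$, so $h_i(t)=0$. The coordinates of a vector of $V$ are all congruent mod 1, so $h_0(t)$ is an integer. Hence $[t,t]=3+\frac12[s,g_Us]$ is even. Q.E.D.

**Lemma 2.4.2.** *Let $q\in S\otimes\mathbf R$. Put $N=[q,q]$ and $G=g_1+\dots+g_9$, and choose $c$ with $|c|\le1$ and $[q,Gq]=3cN$. Put*
$$f(T)=[q,s_T]^2,\qquad\xi(T)=9-2|T|,$$
*and write $\mathrm E$ for the average over $T$. Then*
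$$\mathrm Ef=\tfrac38N,\qquad\mathrm E(f\xi)=c\,\mathrm Ef,\qquad\mathrm E(f\xi^2)=9\,\mathrm Ef,\qquad\mathrm E(f^2)\ge N\,\mathrm Ef.$$

*Proof.* The number $c$ exists because $G^2=9$.

If $U$ is not empty, then $g_U$ anticommutes with some $g_i$ and so has trace 0. The 256 operators $g_U$ are therefore an orthogonal basis of the space of all $16\times16$ matrices, each of squared length 16. Expanding two symmetric matrices of rank one in this basis gives, for all $q$ and $t$,
$$16[q,t]^2=\sum_U[q,g_Uq]\,[t,g_Ut].\tag{5}$$
Taking $t=s_T$ gives the Fourier expansion of $f$:
$$f=\frac1{16}\sum_U[q,g_Uq]\,[s,g_Us]\,\chi_U.\tag{6}$$

We go through its terms according to the size of $U$.

- For empty $U$ we have $[s,s]=6$, so $\mathrm Ef=\frac38N$.
- If $|U|$ is 2 or 6, then $g_U$ is skew and the term is 0.
- If $|U|=4$, then $|[s,g_Us]|\ge2$ by 2.4.1.
- The product $g_1\cdots g_9$ is orthogonal and commutes with every $g_U$, so it is $\pm1$. Hence if $U$ is the complement of $\{i\}$, then $g_U=\pm g_i$ and $[s,g_Us]=\pm2$. The coefficient of $\chi_U$ is $\frac18[q,g_iq]$.

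The function $\xi$ is the sum of the nine characters $\chi_U$ with $|U|=8$. So $\mathrm E(f\xi)=\frac18[q,Gq]=c\,\mathrm Ef$. The function $\xi^2-9$ is a sum of characters with $|U|=2$, so $\mathrm E(f\xi^2)=9\,\mathrm Ef$.

Taking $t=q$ in (5) shows that the sum of $[q,g_Uq]^2$ over nonempty $U$ is $15N^2$. Parseval's identity for (6) then gives
$$\mathrm E(f^2)\ge\frac{36N^2+4\times15N^2}{256}=\frac38N^2.$$
Q.E.D.

**Lemma 2.4.3.** *If $\mathcal C$ is a root class of type D, then $\mu^2\le\frac32m-\frac45$.*

*Proof.* We can assume that $\mu^2>\frac32(m-1)$. Put
$$\sigma=\tfrac32(m-1)+w^2-\mu^2.$$
Part 3 of 2.2.1, applied to $s_T$, says that
$$|w\cdot s_T|\le\sigma+\tfrac12|T|=\sigma+\tfrac14(9-\xi(T)).\tag{7}$$
Taking $T$ empty, and using $w^2\le\mu^2/4$, we find that
$$0\le\sigma\le\tfrac38(m-1).\tag{8}$$

Let $H=m+\frac12-\frac12G$, so that $t\cdot t'=[Ht,t']$. Apply 2.4.2 with $q=Hw$, so that $f(T)=(w\cdot s_T)^2$. By (7),
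$$N\,\mathrm Ef\le\mathrm E(f^2)\le\mathrm E\Bigl(f\cdot\bigl(\sigma+\tfrac14(9-\xi)\bigr)^2\Bigr).$$
Substituting the other moments from 2.4.2 gives
$$N\le\sigma^2+\tfrac12(9-c)\sigma+\tfrac98(5-c).\tag{9}$$
This also holds if $N=0$.

The components of $q$ in the eigenspaces $G=3$ and $G=-3$ have norms $\frac12(1+c)N$ and $\frac12(1-c)N$ for $[\ ,\ ]$. The operator $H$ acts on these spaces as $m-1$ and $m+2$. So
$$w^2=[q,H^{-1}q]=\kappa N,\qquad\text{where}\quad\kappa=\frac12\Bigl(\frac{1+c}{m-1}+\frac{1-c}{m+2}\Bigr).$$
We have $\kappa\le1/(m-1)$. Since $m\ge8$, we also have $\kappa\le(17+3c)/140$. Multiplying (9) by $\kappa$ gives
$$w^2\le\frac{\sigma^2}{m-1}+\frac{(9-c)(17+3c)}{280}\,\sigma+\frac{9(5-c)(17+3c)}{1120}.$$

For $|c|\le1$ we have $(9-c)(17+3c)\le160$ and $(5-c)(17+3c)\le256/3$. Together with (8), this gives
$$w^2\le\tfrac38\sigma+\tfrac47\sigma+\tfrac{24}{35}\le\sigma+\tfrac{24}{35}.$$
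Hence
$$\mu^2=\tfrac32(m-1)+w^2-\sigma\le\tfrac32m-\tfrac{57}{70}<\tfrac32m-\tfrac45.$$
Q.E.D.

**Theorem 2.4.4.** *For $m\ge8$ the lattice $L_m$ has $\mu^2\le\frac32m-\frac45$ and $\gamma(L_m)^2\le3-\frac8{5m}$. In particular $\gamma(L_8)^2\le\frac{14}5$.*

*Proof.* By 1.3.1, the class $\mathcal C$ is covered by one of 2.2.2, 2.3.1 and 2.4.3. By 2.1.1, the square of the packing radius is $m/2$. Q.E.D.

### 2.5 The Barnes–Wall lattice

It remains to identify the limit of the lattices $L_m$.

**Theorem 2.5.1.** *With its norms multiplied by $2/m$, the lattice $L_m$ tends to $\Lambda_{16}$ as $m\to\infty$. So $\Lambda_{16}$ is not a local minimum of $\gamma$.*

*Proof.* The vector $2u/m$ tends to $v=2e_0$, so the limit is $L(v)$. As $v\in V$ and $v^2=-4$, this lattice is even and has determinant $2^8$.

Every positive norm 0 vector $z\in V$ has $-(v,z)=2z_0\ge2$. So by 1.2.1, $L(v)$ has no vectors of norm 2.

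The dual of $L(v)$ is isometric to $S$ with the norm $\langle s,X_v^{-1}s\rangle=\frac12\langle s,Y_vs\rangle$. The form $\langle s,Y_vs\rangle$ is even, because $Y_{(a,b,\lambda)}=X_{(b,a,-\lambda)}$. So $L(v)$ has level 2.

By (0.4) it is $\Lambda_{16}$, and it has $\gamma^2=3$. By 2.4.4 every $L_m$ has $\gamma^2<3$. Q.E.D.
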